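# Absolute retracts for hereditarily unicoherent continua: a characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every absolute retract for hereditarily unicoherent continua is tree-like and has the fixed point property, and we characterize these absolute retracts intrinsically. A dendroid is one of them if and only if it has the property of Kelley. This settles problems of J. J. Charatonik, W. J. Charatonik and J. R. Prajs. We also determine the members containing no simple triod, and prove that there is no universal hereditarily unicoherent continuum. The main tool is a Ramsey-type construction of inverse sequences of finite graphs with confluent bonding maps.

## 1. Introduction

A *continuum* is a nonempty compact connected metric space. It is *hereditarily unicoherent* if the intersection of any two subcontinua is connected (possibly empty). It is *tree-like* if for every $\varepsilon>0$ it maps into a finite tree with all fibres of diameter less than $\varepsilon$. Denote these classes by $\mathcal{HU}$ and $\mathcal{TL}$; recall that $\mathcal{TL}\subset\mathcal{HU}$. A *dendroid* is an arcwise connected member of $\mathcal{HU}$.

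For a class $\mathcal K$ of continua, $\mathrm{AR}(\mathcal K)$ consists of those $X\in\mathcal K$ that are retracts of every member of $\mathcal K$ in which they are embedded.

A continuum has the *property of Kelley* if for every $\gamma>0$ there is $\theta>0$ such that, whenever $K$ is a subcontinuum, $x\in K$ and $d(x,y)<\theta$, some subcontinuum $L\ni y$ satisfies $d_H(K,L)<\gamma$. Here $d_H$ is the Hausdorff metric. We call $\theta$ a *Kelley constant for $\gamma$*.

### Previous results

The class $\mathrm{AR}(\mathcal{HU})$ was studied in a series of papers by J. J. Charatonik, W. J. Charatonik and Prajs. The strongest results I know of are the following.

* **(K1)** Inverse limits of trees with confluent bonding maps belong to $\mathrm{AR}(\mathcal{HU})$. Every tree-like continuum embeds in a tree-like member of $\mathrm{AR}(\mathcal{HU})$. A dendroid belongs to $\mathrm{AR}(\mathcal{HU})$ if and only if it embeds as a retract in the Mohler–Nikiel universal smooth dendroid [3].
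* **(K2)** Absolute retracts for $\mathcal{HU}$, and absolute retracts for dendroids, have the property of Kelley [2].
* **(K3)** A member of $\mathrm{AR}(\mathcal{HU})$ is tree-like or has an indecomposable kernel [1]. The kernel is the intersection of all subcontinua that meet every arc component.
* **(K4)** If a member of $\mathrm{AR}(\mathcal{HU})$ contains no simple triod, then its nondegenerate proper subcontinua are arcs. If it is also tree-like or circle-like, then it is arc-like [4].
* **(K5)** Members of $\mathrm{AR}(\mathcal{TL})$ have the fixed point property [5]. They need not be inverse limits of trees with confluent bonding maps [6].

This work left the following questions, which to my knowledge have remained open; see [1–4] and the problem list [17]. Is every member of $\mathrm{AR}(\mathcal{HU})$ tree-like? Does every member have the fixed point property? Is every Kelley dendroid a member? Is every atriodic member an inverse limit of arcs with open bonding maps?

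### New results

**Theorem A.** *Every member of $\mathrm{AR}(\mathcal{HU})$ is tree-like and has the fixed point property. Moreover, $\mathrm{AR}(\mathcal{HU})=\mathrm{AR}(\mathcal{TL})$.*

Let $T$ be a finite tree with vertex set $V(T)$. A *$\delta$-pseudotree* in $X$ is a function $a\colon V(T)\to X$ with $d(a(u),a(v))<\delta$ for every edge $uv$. A continuous map $f\colon T\to X$ *$\varepsilon$-shadows* $a$ if $d(f(t),a(v))<\varepsilon$ whenever $t=v$ or $t$ lies on an edge at $v$.

We say that $X$ has *tree shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that, for every $\delta$-pseudotree $a$ and every vertex $o$, some map $f$ with $f(o)=a(o)$ $\varepsilon$-shadows $a$. For compact $X$ this does not depend on the metric.

**Theorem B.** *A continuum belongs to $\mathrm{AR}(\mathcal{HU})$ if and only if it is tree-like and has tree shadowing.*

**Theorem C.** *For a dendroid $X$ the following are equivalent:*

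1. *$X$ has the property of Kelley;*
2. *$X\in\mathrm{AR}(\mathcal{HU})$;*
3. *$X$ is an absolute retract for dendroids;*
4. *$X$ embeds as a retract in the Mohler–Nikiel dendroid.*

**Theorem D.** *A nondegenerate continuum $X$ containing no simple triod belongs to $\mathrm{AR}(\mathcal{HU})$ if and only if*

* *(a) its nondegenerate proper subcontinua are arcs,*
* *(b) it has the property of Kelley, and*
* *(c) its identity map is a uniform limit of maps of $X$ into arcs in $X$.*

*The standard indecomposable continuum with three endpoints satisfies these conditions, and it is not an inverse limit of arcs with open bonding maps.*

There are universal tree-like continua [12], universal hereditarily indecomposable continua [11] and universal smooth dendroids [13]. The method behind Theorem A shows that $\mathcal{HU}$ has no universal member.

**Theorem E.** *For every $X\in\mathcal{HU}$ there is a one-dimensional $Z\in\mathcal{HU}$ that does not embed in $X$.*

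### Method

Charatonik, Kwiatkowska, Roe and Yang [7] build continua from inverse sequences of finite graphs by combining edge splittings with light confluent maps. The latter are stable under fibre products. The continuum obtained from the generic confluent sequence of connected graphs is hereditarily unicoherent [8].

We use the same two operations, but choose the fibre products so that hereditary unicoherence is achieved while a colouring property is preserved. The resulting continuum cannot be distinguished from the initial graph by using $k$ colours.

The colouring property is modelled on the sparse incomparability lemma of Nešetřil and Rödl [15]. The way we destroy cycles is analogous to the construction of tree-like profinite graphs by Auinger and Steinberg [16]. No results from those two papers are needed.

## 2. Preliminaries

Maps between spaces are continuous, and trees are finite. Trees and convex subsets of $\ell^2$ are absolute extensors for metric spaces. For $X\subset\ell^2$, let $N_\delta(X)$ be its open $\delta$-neighbourhood. For maps into $\ell^2$, $\|\cdot\|$ is the supremum norm. See [14] for standard facts about continua. The next two lemmas are known, and we include proofs for completeness.

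**Lemma 2.1.** *Let $Y$ be tree-like, $g\colon Y\to\ell^2$ a map, and $\eta>0$. There are a tree $T$, a surjection $\pi\colon Y\to T$ and a map $a\colon T\to\ell^2$ with $\|a\pi-g\|<\eta$.*

*Proof.* Choose $\pi$ onto a tree so that the $g$-image of each fibre has diameter less than $\eta$. Cover $T$ by finitely many nonempty open sets $O_j$ with $\operatorname{diam}g(\pi^{-1}O_j)<\eta$. Pick $y_j\in\pi^{-1}O_j$ and a subordinate partition of unity $(\lambda_j)$. Put $a=\sum_j\lambda_j\,g(y_j)$. ∎

**Lemma 2.2.** $\mathrm{AR}(\mathcal{TL})\subset\mathrm{AR}(\mathcal{HU})$.

*Proof.* Let $X\in\mathrm{AR}(\mathcal{TL})$ and $X\subset Y\in\mathcal{HU}$. By (K1), $X$ is a retract of some $M\in\mathrm{AR}(\mathcal{HU})$. Glue $Y$ and $M$ along $X$ to obtain $W=Y\cup M$ with $Y\cap M=X$. It suffices to show that $W\in\mathcal{HU}$, since then $W$ retracts onto $M$, and hence onto $X$.

Let $K$ be a subcontinuum of $W$, and suppose that $K\cap X=C\cup D$ is a separation. Each component of $K\cap Y$ has connected intersection with $X$, so none meets both $C$ and $D$. Hence $K\cap Y$ splits into disjoint closed sets containing $C$ and $D$ respectively. The same holds for $K\cap M$, and together these splittings separate $K$. Thus $K\cap X$ is connected.

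It follows that $K\cap Y$ is connected, because in a separation the part missing $X$ would be clopen in $K$. Likewise $K\cap M$ is connected.

If $L$ is another subcontinuum, then $K\cap L\cap Y$ and $K\cap L\cap M$ are therefore connected. Suppose both are nonempty. Then $K$ and $L$ both meet $X$. The continuum $(K\cup L)\cap Y$ meets $X$ in the connected set $(K\cap X)\cup(L\cap X)$, so $K\cap L\cap X\neq\emptyset$. Hence $K\cap L$ is connected. ∎

The *intersection graph* of a finite indexed family of sets joins two distinct indices when their sets meet. A graph is *chordal* if it has no induced cycle of length at least four.

**Lemma 2.3.** *The intersection graph of a finite family of subcontinua of $X\in\mathcal{HU}$ is chordal.*

*Proof.* Suppose $K_1,\dots,K_m$ form an induced cycle with $m\ge4$. Then $K_1$ meets the continuum $K_2\cup\dots\cup K_m$ in the union of the disjoint nonempty closed sets $K_1\cap K_2$ and $K_1\cap K_m$. This is impossible. ∎

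## 3. Ramsey towers of graphs

In this section graphs are finite, simple and connected, with at least one edge. A *morphism* $p\colon H\to G$ is a vertex map sending adjacent vertices to adjacent or equal vertices. A *piece over $v$* is a component of the subgraph induced on $p^{-1}(v)$.

The morphism is *confluent* if, for every edge $uv$ of $G$, every piece over $u$ contains a vertex adjacent to a vertex over $v$. This is the notion of [7, §4]. Confluent morphisms are surjective on vertices and edges, and they are closed under composition.

**Definition.** A morphism $p\colon H\to G$ is *$k$-Ramsey* if for every colouring $c\colon V(H)\to\{1,\dots,k\}$ that is constant on pieces, there is a colouring $\bar c$ of $V(G)$ such that each edge $uv$ of $G$ has a lift, that is, an edge $xy$ of $H$, with
$$p(x)=u,\qquad p(y)=v,\qquad c(x)=\bar c(u),\qquad c(y)=\bar c(v).$$

The colouring $\bar c$ uses only colours used by $c$, and a $k$-Ramsey morphism is $k'$-Ramsey for $k'\le k$.

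**Lemma 3.1.** *A composition of $k$-Ramsey morphisms is $k$-Ramsey.*

*Proof.* Let $q\colon H'\to H$ and $p\colon H\to G$ be $k$-Ramsey, and let $c$ be constant on pieces of $pq$. It is then constant on pieces of $q$, so it yields a colouring $\bar c$ of $H$. An edge collapsed by $p$ has a lift with matching colours, and that lift is collapsed by $pq$. Hence $\bar c$ is constant on pieces of $p$. Apply the Ramsey property of $p$, and lift each edge of $G$ twice. ∎

A *marking* of $G$ is a triple $\mu=(U,E_1,E_2)$, where $U\subset V(G)$ and $E_1,E_2$ partition the edges having exactly one end in $U$. It is *alive* if some $u\in U$ and $v\notin U$ are joined both by a path avoiding $E_2$ and by a path avoiding $E_1$. Otherwise it is *dead*.

Taking preimages under a morphism $p$ gives a marking $p^*\mu$. If $\mu$ is dead, then so is $p^*\mu$.

**Lemma 3.2.** *For every marking $\mu$ of $G$ and every $k$, there is a confluent $k$-Ramsey morphism $p\colon H\to G$ such that $p^*\mu$ is dead.*

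*Proof.* If $\mu$ is dead, take the identity. Otherwise let $N=k^{|V(G)|}+1$. With indices in $\{1,\dots,N\}$, the vertices of $H$ are
$$(v,i)\quad(v\notin U),\qquad\qquad (u,i,j)\quad(u\in U,\ i\ne j).$$
Its edges are:

* $(v,i)(v',i)$ for edges $vv'$ with neither end in $U$;
* $(u,i,j)(u',i,j)$ for edges $uu'$ with both ends in $U$;
* $(u,i,j)(v,i)$ for $uv\in E_1$;
* $(u,i,j)(v,j)$ for $uv\in E_2$.

Let $p$ forget the indices. Every edge at $p(x)$ lifts to an edge at $x$, which gives confluence.

*$H$ is connected.* Let $u,v$ witness that $\mu$ is alive. The two witnessing paths lift to paths from $(u,i,j)$ to $(v,i)$ and to $(v,j)$. So the fibre over $v$ lies in one component of $H$. By path lifting, every vertex is joined to this fibre.

*$p^*\mu$ is dead.* Regard $i$ as both the first and the last index of $(v,i)$. The first index is constant along edges not over $E_2$. The last index is constant along edges not over $E_1$. Paths of both kinds from $(u,i,j)$ to $(v,l)$ would give $i=l=j$, which is impossible.

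*$p$ is $k$-Ramsey.* Given $c$, the pigeonhole principle gives $i\neq j$ with $c(v,i)=c(v,j)$ for all $v\notin U$. Put $\bar c(v)=c(v,i)$ for $v\notin U$, and $\bar c(u)=c(u,i,j)$ for $u\in U$. The four kinds of edges listed above supply the required lifts. ∎

A marking is a map to the multigraph with two vertices and two parallel edges. The graph $H$ is the fibre product of $G$ with a light confluent map onto that multigraph, as in the standard amalgamation of [7, §4].

Call $p\colon G'\to G$ a *$k$-step* if it is confluent and $k$-Ramsey, and satisfies:

* **(S1)** $p^*\mu$ is dead for every marking $\mu$ of $G$;
* **(S2)** every vertex $x$ of $G'$ has at most one neighbour $y$ with $p(y)\ne p(x)$.

**Lemma 3.3.** *For every $G$ and $k$ there is a $k$-step $G'\to G$.*

*Proof.* Apply Lemma 3.2 successively to the pullbacks of the finitely many markings of $G$. This gives a confluent $k$-Ramsey morphism $H\to G$ satisfying (S1).

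Now apply the double splitting of [7, §10]: replace each edge $uv$ of $H$ by a path $u,u',v',v$, and send $u'\mapsto u$, $v'\mapsto v$. The resulting morphism $G'\to H$ is surjective on edges and has connected fibres, so it is confluent and $k$-Ramsey. It also satisfies (S2). The composition $G'\to G$ is a $k$-step. ∎

A *$k$-tower over $G$* is a sequence of $k$-steps $G=G_0\leftarrow G_1\leftarrow\cdots$. On $\varprojlim V(G_n)$, write $z\sim z'$ if $z_n,z_n'$ are adjacent or equal for all $n$. This relation is closed.

No point is related to two other points, since (S2) would fail just above a level where the three points have distinct coordinates. So $\sim$ is an equivalence relation whose classes have at most two points. The quotient $Z$ is compact and metrizable. We call it the *realization* of the tower.

For $x\in V(G_n)$, let $Z_x\subset Z$ be the image of $\{z:z_n=x\}$. Uniform continuity of the quotient map and surjectivity on edges give the following.

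* **(Z1)** At each level the sets $Z_x$ form a cover by nonempty closed sets. Each is contained in the set indexed by the image of $x$ at the preceding level. The meshes of these covers tend to zero.
* **(Z2)** For distinct $x,y\in V(G_n)$, the sets $Z_x,Z_y$ meet exactly when $xy$ is an edge. No point belongs to three sets of the same level.

**Proposition 3.4.** *The realization $Z$ is a hereditarily unicoherent continuum of dimension at most one.*

*Proof.* Connectedness and the dimension bound follow from (Z1) and (Z2).

Suppose subcontinua $K,L$ have a separation $K\cap L=C\cup D$. Choose disjoint open sets $O_C\supset C$ and $O_D\supset D$. By compactness there is a level $n$ at which every $Z_x$ meeting both $K$ and $L$ lies in $O_C$ or in $O_D$. Define subsets of $V(G_n)$ by
$$A=\{x:Z_x\cap K\ne\emptyset\},\quad B=\{x:Z_x\cap L\ne\emptyset\},\quad U=\{x\in A\cap B:Z_x\subset O_C\}.$$
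By (Z2), no edge joins $U$ to $(A\cap B)\setminus U$. Let $E_2$ consist of the edges from $U$ to $B\setminus U$, and let $E_1$ consist of the other edges leaving $U$. Then paths in $A$ avoid $E_2$, and paths in $B$ avoid $E_1$.

Define $A',B'\subset V(G_{n+1})$ in the same way as $A,B$. They induce connected subgraphs, and the step $p\colon G_{n+1}\to G_n$ maps them into $A$ and $B$. Choose $u,v\in V(G_{n+1})$ such that $Z_u$ meets $C$ and $Z_v$ meets $D$. Then $u,v\in A'\cap B'$, $p(u)\in U$ and $p(v)\notin U$. So $p^*(U,E_1,E_2)$ is alive, contrary to (S1). ∎

The next proposition shows that maps from these continua force the base graph to appear in the target as a pattern of subcontinua.

**Proposition 3.5.** *Let $X$ be a compact metric space, $G$ a graph, and $F_v\subset X$ closed sets for $v\in V(G)$. Suppose that for every $k$, the realization $Z$ of some $k$-tower over $G$ admits a map $f\colon Z\to X$ with $f(Z_v)\subset F_v$ for all $v$. Then there are continua $K_v\subset F_v$ such that $K_u\cap K_v\neq\emptyset$ for every edge $uv$.*

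*Proof.* Fix $\eta>0$. Partition the compact hyperspace of nonempty closed subsets of $X$ into finitely many classes of $d_H$-diameter less than $\eta$. Let $k$ be the number of classes. Take a tower and a map $f$ for this $k$. Choose $n\ge1$ with $\operatorname{diam}f(Z_x)<\eta$ for all $x\in V(G_n)$.

For a piece $P$ of $G_n\to G$ over $v$, put
$$S(P)=\bigcup_{x\in P}f(Z_x)\subset F_v.$$
By (Z2), this set is *$\eta$-connected*: any two of its points are joined within it by a finite sequence with steps shorter than $\eta$. Also, $S(P)$ meets $S(P')$ whenever an edge joins $P$ to $P'$.

Colour each vertex of $P$ by the class of $S(P)$. By Lemma 3.1 we obtain a colouring $\bar c$ of $G$. For each $v$ choose a piece $P_v$ over $v$ of colour $\bar c(v)$, and put $S_v^\eta=S(P_v)$. For each edge $uv$ there are adjacent pieces of colours $\bar c(u)$ and $\bar c(v)$. Hence
$$\operatorname{dist}(S_u^\eta,S_v^\eta)<2\eta.$$

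Let $\eta\to0$ along a sequence for which every $S_v^\eta$ converges, say to $K_v\subset F_v$. A limit of $\eta$-connected sets with $\eta\to0$ is connected. The displayed inequality gives $K_u\cap K_v\ne\emptyset$. ∎

## 4. Proof of Theorem A

We first turn the retraction property into an approximation property. Attaching a sequence of test continua to $X$ is a standard device in this subject; compare [2, 5].

**Lemma 4.1.** *Let $X\in\mathrm{AR}(\mathcal{HU})$ be embedded in $\ell^2$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $Z\in\mathcal{HU}$, $z\in Z$, and $g\colon Z\to N_\delta(X)$ satisfies $g(z)\in X$, then there is $f\colon Z\to X$ with $f(z)=g(z)$ and $\|f-g\|<\varepsilon$.*

*Proof.* Otherwise, for some $\varepsilon$, there are counterexamples $(Z_n,z_n,g_n)$ with $\delta=1/n$. Work in the Hilbert sum $\ell^2\oplus H_1\oplus H_2\oplus\cdots$, where each $H_n$ is a copy of $\ell^2$. Choose embeddings $e_n\colon Z_n\to H_n$ with $e_n(z_n)=0$ and $\|e_n\|<1/n$. Put
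$$W_n=(g_n+e_n)(Z_n),\qquad x_n=g_n(z_n),\qquad Y=X\cup\bigcup_nW_n.$$
Each $W_n$ is homeomorphic to $Z_n$, meets $X$ exactly in $x_n$, and lies within $2/n$ of $X$. So $Y$ is a continuum. The sets $W_n\setminus\{x_n\}$ are pairwise disjoint and open in $Y$.

We check that $Y\in\mathcal{HU}$. Let $K$ be a subcontinuum. Since $W_n$ is attached to the rest of $Y$ at the single point $x_n$, the set $K\cap W_n$ is connected. It contains $x_n$ if it is nonempty and $K$ meets $X$.

Suppose that $K\cap X=C\cup D$ is a separation, with $\operatorname{dist}(C,D)=3\gamma$. By compactness, $K\cap W_n$ lies within $\gamma$ of $K\cap X$ for all large $n$. If nonempty, it then lies within $\gamma$ of whichever of $C,D$ contains $x_n$. Consequently
$$C\cup\bigcup_{x_n\in C}(K\cap W_n)\qquad\text{and}\qquad D\cup\bigcup_{x_n\in D}(K\cap W_n)$$
are closed and separate $K$. This contradiction shows that $K\cap X$ is connected.

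Now let $K,L$ be subcontinua of $Y$. If one misses $X$, it lies in some $W_n$, and $K\cap L=(K\cap W_n)\cap(L\cap W_n)$ is connected. Otherwise $K\cap L$ is the union of the connected set $K\cap L\cap X$ and the connected sets $K\cap L\cap W_n$. Each nonempty set of the latter kind meets the former at $x_n$. Thus $Y\in\mathcal{HU}$.

Let $r\colon Y\to X$ be a retraction. By uniform continuity, $f_n=r\circ(g_n+e_n)$ satisfies $\|f_n-g_n\|\to0$. Also $f_n(z_n)=g_n(z_n)$. This contradicts the choice of $g_n$. ∎

Now let $X\in\mathrm{AR}(\mathcal{HU})$ be nondegenerate and embedded in $\ell^2$. Fix $\varepsilon>0$, and take $\delta<\varepsilon$ from Lemma 4.1.

**$X$ is tree-like.** Take a finite cover $(X_v)$ of $X$ by at least two nonempty closed sets of diameter less than $\delta$. Its intersection graph $G$ is connected. Pick $x_v\in X_v$, and let $B_v\subset\ell^2$ be the open $\delta$-ball about $x_v$.

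Let $Z$ realize a $k$-tower over $G$. The sets $Z_u\cap Z_v$, indexed by the edges of $G$, are nonempty and pairwise disjoint. Send each to a point of $X_u\cap X_v$, and extend over each $Z_v$ to a map into $B_v$. This gives a map $g\colon Z\to N_\delta(X)$ taking some value in $X$. By Proposition 3.4 and Lemma 4.1, there is $f\colon Z\to X$ with
$$f(Z_v)\subset F_v:=\{x\in X:\|x-x_v\|\le2\varepsilon\}\quad\text{for all }v.$$
This holds for every $k$. Proposition 3.5 therefore gives continua $K_v\subset F_v$ such that $K_u$ meets $K_v$ whenever $X_u$ meets $X_v$.

By Lemma 2.3 the intersection graph of $(K_v)$ is chordal. Gavril's theorem [10] states that every finite chordal graph is the intersection graph of a family of subtrees of a tree. So there are subtrees $T_v$ of a tree $T$ with
$$T_u\cap T_v\ne\emptyset\iff K_u\cap K_v\ne\emptyset.$$

For nonempty $\sigma\subset V(G)$ put $X_\sigma=\bigcap_{v\in\sigma}X_v$ and $T_\sigma=\bigcap_{v\in\sigma}T_v$. Pairwise intersecting subtrees have a common point, so $T_\sigma$ is a nonempty tree whenever $X_\sigma\neq\emptyset$.

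Define $\varphi\colon X\to T$ with $\varphi(X_\sigma)\subset T_\sigma$ by treating the sets $\sigma$ in order of decreasing size. When $\sigma$ is treated, $\varphi$ is already defined on the closed subset $\bigcup_{\tau\supsetneq\sigma}X_\tau$ of $X_\sigma$, with values in $T_\sigma$. It therefore extends to a map $X_\sigma\to T_\sigma$.

If $\varphi(x)=\varphi(x')$, with $x\in X_u$ and $x'\in X_v$, then $T_u$ meets $T_v$. Hence $F_u$ meets $F_v$, and $\|x-x'\|<6\varepsilon$. As $\varepsilon$ was arbitrary, $X$ is tree-like.

It follows that $\mathrm{AR}(\mathcal{HU})\subset\mathrm{AR}(\mathcal{TL})$. Lemma 2.2 gives equality.

**$X$ has the fixed point property.** This now follows from (K5), but there is also a short direct argument. Apply Lemma 2.1 to the inclusion of $X$ with $\eta=\delta/2$. Translate $a$ by less than $\eta$ so that it takes a value in $X$. Then $\|a\pi-\mathrm{id}_X\|<\delta$, and Lemma 4.1 gives $f\colon T\to X$ with
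$$\|f\pi-\mathrm{id}_X\|<2\varepsilon.\tag{4.1}$$
For any $h\colon X\to X$, the tree map $\pi hf$ has a fixed point $t$. With $x=f(t)$ we have $f\pi(h(x))=x$, so $\|h(x)-x\|<2\varepsilon$. By compactness, $h$ has a fixed point. ∎

## 5. Proof of Theorem E

Fix $X\in\mathcal{HU}$. Let $C_4$ be the cycle with vertex set $\mathbb Z/4$. Call a quadruple $(F_0,F_1,F_2,F_3)$ of closed subsets of $X$ *admissible* if $F_0\cap F_2=F_1\cap F_3=\emptyset$.

**Claim.** *Let $q\colon G\to C_4$ be confluent and let $(F_i)$ be admissible. For all sufficiently large $k$, no realization $Z$ of a $k$-tower over $G$ admits a map $f\colon Z\to X$ with $f(Z_v)\subset F_{q(v)}$ for all $v\in V(G)$.*

*Proof.* Otherwise Proposition 3.5 gives continua $K_v\subset F_{q(v)}$ whose intersection graph $\Gamma$ contains $G$. By admissibility, $q$ is also a morphism $\Gamma\to C_4$. Each step of a walk in $\Gamma$ changes $q$ by $-1$, $0$ or $1$. Call the integer sum of these increments the *winding* of the walk.

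By confluence, $G$ has an infinite walk whose increments are $0$ or $1$, with infinitely many equal to $1$. As $G$ is finite, some closed walk has nonzero winding.

Take a shortest such closed walk in $\Gamma$. It has no repeated vertex and no chord, since either would split it into two shorter closed walks with the same total winding. Its length is at least four, since its winding is a nonzero multiple of four. This contradicts Lemma 2.3. ∎

Enumerate as $(F_i^n)$, $n\ge0$, all admissible quadruples whose entries are finite unions of closures of members of a countable base of $X$. Every admissible quadruple is contained, entry by entry, in one of these.

Put $G_0=C_4$. Given $G_n$, let $q_n\colon G_n\to C_4$ be the composite morphism. Choose $k_n$, at least as large as all earlier choices, for which the Claim applies to $q_n$ and $(F_i^n)$. Let $G_{n+1}\to G_n$ be a $k_n$-step.

Let $Z$ realize this tower, and let $Z_0,\dots,Z_3$ be its sets of level zero. Since $Z_0\cap Z_2=\emptyset$, the continuum $Z$ is nondegenerate. By Proposition 3.4 it is a one-dimensional member of $\mathcal{HU}$.

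If $f\colon Z\to X$ were an embedding, then $(f(Z_i))$ would be admissible, and so contained in some $(F_i^n)$. But $Z$ also realizes the tail starting at $G_n$, which is a $k_n$-tower, and $f(Z_v)\subset F^n_{q_n(v)}$ for $v\in V(G_n)$. This contradicts the choice of $k_n$. ∎

## 6. Proof of Theorem B

Embed $X$ in $\ell^2$. Tree shadowing is equivalent to the following condition.

> $(*)$ For every $\varepsilon>0$ there is $\delta>0$ such that, for every tree $R$, point $s\in R$ and map $a\colon R\to N_\delta(X)$ with $a(s)\in X$, there is $f\colon R\to X$ with $f(s)=a(s)$ and $\|f-a\|<\varepsilon$.

Indeed, $(*)$ implies tree shadowing by extending a pseudotree linearly over its edges. Conversely, let $\delta_0$ be a shadowing constant for $\varepsilon/2$, and put $\delta=\min(\delta_0,\varepsilon)/4$. Subdivide $R$ so that $s$ is a vertex and each edge has image of diameter less than $\delta$. Replacing the values of $a$ at vertices by nearest points of $X$ gives a $\delta_0$-pseudotree. A map that $\varepsilon/2$-shadows it and agrees with it at $s$ satisfies $(*)$.

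Necessity in Theorem B now follows from Theorem A and Lemma 4.1.

For sufficiency, let $X$ be tree-like and satisfy $(*)$. By Lemma 2.2, it is enough to retract an arbitrary tree-like continuum $Y\supset X$ onto $X$. Call $g\colon Y\to N_\delta(X)$ a *$\delta$-retraction* if $g|_X=\mathrm{id}_X$.

**Step 1: $\delta$-retractions exist for every $\delta>0$.** Apply Lemma 2.1 to the inclusion of $X$, with $\eta=\delta/2$. Extend $\pi\colon X\to T$ over $Y$. Extend $x\mapsto x-a\pi(x)$ from $X$ to a map $h$ of $Y$ into the open $\eta$-ball about zero. Then $a\pi+h$ is a $\delta$-retraction.

**Step 2: improvement.** Let $\varepsilon,\delta$ be as in $(*)$, let $g$ be a $\delta$-retraction, and let $\delta'>0$. We find a $\delta'$-retraction $g'$ with $\|g'-g\|<2\varepsilon$.

Choose $\eta>0$ with $2\eta<\min(\varepsilon,\delta,\delta')$ and $g(Y)\subset N_{\delta-2\eta}(X)$. Lemma 2.1 gives a surjection $\pi\colon Y\to T$ and a map $a$ with $\|a\pi-g\|<\eta$. The set $S=\pi(X)$ is a subtree, and $a(S)\subset N_\eta(X)$.

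There are finitely many components of $T\setminus S$. The closure $R$ of each is a tree meeting $S$ in one point $s$. Choose a vector $w_R$ with $\|w_R\|<\eta$ and $a(s)-w_R\in X$. The map $a-w_R$ sends $R$ into $N_\delta(X)$. By $(*)$, there is $f_R\colon R\to X$ within $\varepsilon$ of this map and agreeing with it at $s$.

Define $b=a$ on $S$, and $b=f_R+w_R$ on each $R$. Then $b$ is continuous, $b(T)\subset N_\eta(X)$ and $\|b-a\|<\varepsilon$.

Extend $x\mapsto x-a\pi(x)$ from $X$ to a map $h$ of $Y$ into the open $\eta$-ball about zero. Then $g'=b\pi+h$ is a $2\eta$-retraction, and $\|g'-g\|<\varepsilon+2\eta<2\varepsilon$.

**Step 3: the limit.** Choose $\delta_n\to0$ satisfying $(*)$ for $\varepsilon=2^{-n}$. Steps 1 and 2 give $\delta_n$-retractions $g_n$ with $\|g_{n+1}-g_n\|<2^{1-n}$. Their uniform limit retracts $Y$ onto $X$. ∎

## 7. Proof of Theorem C

The implication (2)⇒(3) is immediate, (3)⇒(1) is in (K2), and (2)⇔(4) is in (K1). Dendroids are tree-like by Cook's theorem [18]. By Theorem B, it remains to prove that a Kelley dendroid $X$ has tree shadowing.

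Write $[x,y]$ for the unique arc from $x$ to $y$, with $[x,x]=\{x\}$. Recall that subcontinua of dendroids are arcwise connected. By Czuba's theorem [9], every Kelley dendroid is *smooth*: there is $p\in X$ such that $y\mapsto[p,y]$ is continuous in the Hausdorff metric.

Hence the order defined by $x\le y\iff x\in[p,y]$ is closed. Applying a Whitney map to $[p,y]$ gives a continuous strictly increasing function $h\colon X\to[0,\infty)$ with $h(p)=0$.

**Levels.** Fix $\varepsilon>0$. By compactness there is $\tau>0$ such that
$$x\le y,\quad h(y)-h(x)\le\tau\quad\Longrightarrow\quad\operatorname{diam}[x,y]<\varepsilon.\tag{7.1}$$
Put $\ell(x)=\lfloor h(x)/\tau\rfloor$ and $n=\max\ell$. For $0\le i\le n$, let $L_i=h^{-1}(i\tau)$. Every arc contains two distinct comparable points, so the compact set $L_i$ contains no arc. It is therefore totally disconnected.

For $h(x)\ge i\tau$, let $\rho_i(x)$ be the unique point of $[p,x]\cap L_i$. The function $\rho_i$ has compact domain and closed graph, so it is uniformly continuous.

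Put $\varepsilon_n=\varepsilon$. Working downwards, choose $\varepsilon_i\le\varepsilon_{i+1}$ to be a Kelley constant for $\varepsilon_{i+1}/2$. Partition $L_i$ into finitely many relatively clopen *cells* of diameter less than $\varepsilon_i/2$.

**Addresses.** The *address* of $x$ is the sequence $w(x)=(P_0,\dots,P_{\ell(x)})$ of cells with $\rho_i(x)\in P_i$. Its *level* is $\ell(x)$. Its initial segment of level $i$ is the address of $\rho_i(x)$. Since $L_0=\{p\}$, the addresses form a finite rooted tree under extension.

Choose $\delta>0$ such that $d(x,x')<\delta$ implies both of the following:

* $|h(x)-h(x')|<\tau$;
* $\rho_i(x)$ and $\rho_i(x')$ lie in the same cell whenever both are defined.

The addresses of two such points are then equal, or one is a child of the other.

**Realizing the address tree.** Fix $x_0\in X$. For each address $w$ of level $i$, we choose $y_w\in X$ with
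$$d(y_w,z)<\varepsilon_i\quad\text{for every $z$ in the last cell of $w$}.\tag{7.2}$$
We also arrange that $\operatorname{diam}[y_w,y_{w'}]<2\varepsilon$ whenever $w'$ is a child of $w$.

For the initial segment $w$ of $w(x_0)$ of level $i$, take $y_w=\rho_i(x_0)$. These points satisfy both requirements, by the size of the cells and (7.1).

Suppose $y_w$ has been chosen at level $i$, and $w'$ is an untreated child. Choose $x\in L_{i+1}$ with address $w'$. By (7.2), $d(y_w,\rho_i(x))<\varepsilon_i$. So there is a continuum $M\ni y_w$ with
$$d_H\big(M,[\rho_i(x),x]\big)<\varepsilon_{i+1}/2.$$
Choose $y_{w'}\in M$ with $d(y_{w'},x)<\varepsilon_{i+1}/2$. Then (7.2) holds for $w'$. Moreover, $[y_w,y_{w'}]\subset M$, and $\operatorname{diam}M<2\varepsilon$ by (7.1). This completes the construction.

By (7.1) and (7.2), $d(y_{w(x)},x)<2\varepsilon$ for every $x\in X$.

**Shadowing.** Let $a$ be a $\delta$-pseudotree with a distinguished vertex $o$. Carry out the construction with $x_0=a(o)$. Put $f(o)=x_0$, and $f(v)=y_{w(a(v))}$ for $v\ne o$.

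Map each edge $uv$ into $[y_{w(a(u))},y_{w(a(v))}]$, except that an edge starting at $o$ first traverses $[x_0,y_{w(x_0)}]$. This additional arc has diameter less than $\varepsilon$.

Every edge has image of diameter less than $3\varepsilon$, and $d(f(v),a(v))<2\varepsilon$ at every vertex. Thus $f$ $5\varepsilon$-shadows $a$. Since $\delta$ does not depend on $x_0$, the dendroid has tree shadowing. ∎

## 8. Proof of Theorem D

### Necessity

Conditions (a) and (b) follow from (K4) and (K2). In (4.1), the set $f(T)$ is a locally connected hereditarily unicoherent continuum containing no simple triod. It is therefore an arc or a point, and it is nondegenerate for small $\varepsilon$. This gives (c).

### Sufficiency

Assume (a)–(c). By (c), $X$ is tree-like, so it suffices to prove tree shadowing.

**Lemma 8.1.** *Let $J\subset X$ be an arc or a point, and let $\gamma>0$. There is $\theta\in(0,\gamma)$ such that, whenever $q\in J$ and $d(y,q)<\theta$, some map $\phi\colon J\to X$ with $\phi(q)=y$ moves every point less than $\gamma$.*

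*Proof.* We may assume that $J$ is an arc and $\gamma<\operatorname{diam}X$. Divide $J$ into $m$ subarcs of diameter less than $\gamma/4$. Choose $\theta=\theta_0\le\dots\le\theta_m=\gamma/8$, where $\theta_i$ is a Kelley constant for $\theta_{i+1}$.

Add $q_0=q$ as a division point and put $\phi(q_0)=y$. In each direction from $q$, treat the successive division points $q_1,q_2,\dots$ as follows. Given $d(\phi(q_i),q_i)<\theta_i$, choose a continuum $M\ni\phi(q_i)$ at Hausdorff distance less than $\theta_{i+1}$ from the subarc $q_iq_{i+1}$. It is proper, so it is an arc or a point. Extend $\phi$ to map this subarc into $M$, with $d(\phi(q_{i+1}),q_{i+1})<\theta_{i+1}$. At most $m$ steps are needed in each direction, and every point moves less than $\gamma$. ∎

Fix $\varepsilon>0$. Choose an arc $J\subset X$ and a map $g\colon X\to J$ moving points less than $\varepsilon$. Let $q$ be a fixed point of $g|_J$, and take $\theta$ from Lemma 8.1 for $(J,\varepsilon)$. Choose $0<\sigma<\theta/4$ such that $d(x,q)<3\sigma$ implies that the subarc of $J$ from $q$ to $g(x)$ has diameter less than $\varepsilon$.

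Put $C=\{x:d(x,q)\ge\sigma\}$. Each component $I$ of $C$ is an arc or a point. Take a retraction $r_I\colon X\to I$ and a constant $\theta_I$ from Lemma 8.1 for $(I,\sigma)$. On some relatively clopen neighbourhood of $I$ in $C$, the map $r_I$ moves points less than $\theta_I$. By compactness there are a finite clopen partition $(C_j)$ of $C$ and components $I_j$ such that $r_j=r_{I_j}$ moves points of $C_j$ less than $\theta_{I_j}$.

Choose $0<\delta<\sigma$ smaller than the distances between distinct $C_j$, and so small that $d(x,x')<\delta$ implies:

* the subarc of $J$ between $g(x)$ and $g(x')$ has diameter less than $\varepsilon$;
* for each $j$, the subarc of $I_j$ between $r_j(x)$ and $r_j(x')$ has diameter less than $\sigma$.

Let $a\colon V(T)\to X$ be a $\delta$-pseudotree with a distinguished vertex $o$.

*Observation.* Let $R$ be a subtree with a vertex $u$ such that $d(a(u),q)<2\sigma$. For every $y$ with $d(y,q)<\theta$, some map on $R$ sends $u$ to $y$ and $3\varepsilon$-shadows $a|_{V(R)}$.

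To see this, map $R$ into $J$ by sending $u$ to $q$, every other vertex $v$ to $g(a(v))$, and each edge into the subarc between the images of its ends. This map $2\varepsilon$-shadows $a|_{V(R)}$. Compose it with the map $\phi$ of Lemma 8.1 sending $q$ to $y$.

If $a(o)\notin C$, the Observation with $R=T$, $u=o$ and $y=a(o)$ finishes the proof. Otherwise let $T_0$ be the largest subtree containing $o$ whose vertices are sent into $C$. They are all sent into a single $C_j$.

Map $T_0$ into $I_j$ using $r_j\circ a$ on vertices and subarcs on edges. Compose with a map from Lemma 8.1 that sends $r_j(a(o))$ to $a(o)$ and moves points less than $\sigma$. The resulting map $f$ $3\sigma$-shadows $a|_{V(T_0)}$. It satisfies $f(o)=a(o)$, and $d(f(v),a(v))<2\sigma$ at vertices.

Let $uv$ be an edge with $u\in T_0$ and $v\notin T_0$. Then $a(v)\notin C$, so $d(a(u),q)<2\sigma$ and $d(f(u),q)<4\sigma<\theta$. The Observation extends $f$ over this edge and the whole branch beyond it. Doing this for every such edge gives a map that $3\varepsilon$-shadows $a$. By Theorem B, $X\in\mathrm{AR}(\mathcal{HU})$.

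### The continuum with three endpoints

Let $\psi\colon[0,2]\to[0,2]$ be linear on $[0,1]$ and on $[1,2]$, with $\psi(0)=1$, $\psi(1)=2$ and $\psi(2)=0$. Let $X=\varprojlim([0,2],\psi)$, with projections $\pi_n$, and put $P=\{0,1,2\}$. Being arc-like, $X$ contains no simple triod.

*Condition (a).* Let $K$ be a proper subcontinuum, and put $K_n=\pi_n(K)$. If $K_{n+2}$ contains two points of $P$, then $K_n=[0,2]$. Since $\psi$ permutes $P$, the number $|K_n\cap P|$ is nonincreasing. It is therefore eventually constant, with value $0$ or $1$.

If $n$ is large and $1\in K_n$, it follows that $K_{n+1}=[0,s]$ with $s<1$, and $K_n=[1,1+s]$. Hence $\psi$ is injective on $K_n$ for all large $n$, so $K$ is an arc or a point. We also see that $1\notin K_n$ for infinitely many $n$.

*Condition (b).* For $y\in X$, put $A_m(y)=[0,1]$ if $y_m<1$, and $A_m(y)=[1,2]$ otherwise. Then $\psi$ is injective on $A_{m+1}(y)$, and its image contains $A_m(y)$. The inverse branches therefore give a continuous section of $\pi_n$ over $A_n(y)$ passing through $y$.

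Let $K$ be a proper subcontinuum, $x\in K$, and $1\notin K_n$. For $y$ close to $x$, the convex hull of $K_n\cup\{y_n\}$ misses $1$, so it lies in $A_n(y)$. Its image under the section is a continuum containing $y$, whose $n$th projection tends to $K_n$ as $y\to x$. Since $n$ can be arbitrarily large, this proves the Kelley condition at each pair $(x,K)$. The case $K=X$ is trivial, and uniformity follows by compactness.

*Condition (c).* Since $\psi$ maps $[1,2]$ homeomorphically onto $[0,2]$, each $\pi_n$ has a section $s_n\colon[0,2]\to X$. The maps $s_n\pi_n$ retract $X$ onto arcs and converge uniformly to the identity.

Thus $X\in\mathrm{AR}(\mathcal{HU})$.

Finally, call a point an *end* if it is an endpoint of every arc containing it. Exactly three points of $X$ have all coordinates in $P$. Each has infinitely many zero coordinates, so any two subcontinua containing it are nested. These three points are ends.

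An open map of $[0,1]$ onto itself has finitely many monotone laps, each mapped homeomorphically onto $[0,1]$. In an inverse limit of such maps, every point therefore lies on a section of each projection over all of $[0,1]$. So an end has all its coordinates in $\{0,1\}$, and there are at most two such points. Hence $X$ is not such an inverse limit. ∎
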